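\documentclass{article}
\usepackage{amsmath,amssymb}
\def\noi{\noindent}
\def\R{{\bf R}}
\def\Sol{{\cal S}}
\def\tM{\widetilde M}

\begin{document}

\title{EXISTENCE AND UNIQUENESS OF THE INVARIANT POSITIVE-FREQUENCY KERNEL IN SPATIALLY COMPACT SPACETIMES}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Klein-Gordon equation on globally hyperbolic spacetimes with compact Cauchy surfaces, in any dimension, without assuming separability or analyticity. Suppose that the isometry group contains a noncompact simple group with finite centre, not locally $SL(2,\R)$; more generally, suppose that $SO_0(1,2)$ acts with orbits of dimension at most two. We show that this alone determines a closed Riemannian manifold, and that an invariant Hadamard kernel exists if and only if the Klein-Gordon operator of that manifold is strictly positive. For minimal coupling the condition is $m>0$. The kernel is then unique and invariant under all isometries, including the discrete ones. In the opposite direction, we exhibit one analytic four-dimensional spacetime which has no invariant kernel for any mass or curvature coupling, even if the Hadamard condition is dropped. This answers in the negative the question that Droz-Vincent left open for arbitrary metrics.
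\end{abstract}

\section{Invariant quantization in curved spacetime}

\subsection{The invariance problem}

\noi We wish to decide when a free field has a vacuum with all the symmetries of its background. Throughout, $(M,g)$ is a smooth, connected, globally hyperbolic spacetime of dimension $d\ge2$ and signature $(-+\dots+)$, with {\em compact} Cauchy surfaces. The Klein-Gordon (KG) equation is
\begin{equation}(-\Box+V)\Phi=0,\label{kg}\end{equation}
where $V$ is real and smooth, for instance $V=m^2+\xi R$. The space $\Sol$ of real smooth solutions is parametrized by the data $(\phi,\psi)=(\Phi,\partial_n\Phi)$ on a smooth spacelike Cauchy surface. It carries the symplectic form $\sigma(\Phi,\Phi')=\int(\phi\psi'-\psi\phi')$.

Call {\em covariance} a continuous, symmetric, nonnegative form $\mu$ on $\Sol$ such that
\begin{equation}\sigma(\Phi,\Phi')^2\le4\,\mu(\Phi,\Phi)\,\mu(\Phi',\Phi').\label{unc}\end{equation}
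Composing $\mu+\frac i2\sigma$ with the causal propagator gives a two-point function $W$. We say that $\mu$ is {\em pure} if $2\mu=\sigma(\cdot,J\,\cdot)$ for a complex structure $J$ on the completion of $\Sol$. Up to conventions, $W$ is then the positive-frequency kernel $D^+$.

Droz-Vincent \cite{dv} required $D^+$ to be invariant under the connected isometry group. He proved this for mode-wise kernels in generalized FRW spacetimes with generic scale factor, and asked what happens for an arbitrary metric. In his situation the group is compact and preserves a Cauchy surface. The difficulty lies in noncompact groups, which preserve none.

In de Sitter space the answer is classical: there is a unique invariant Hadamard vacuum for $m>0$, and none for $m=0$ \cite{bd,allen}. For a bifurcate Killing horizon, Kay and Wald \cite{kw} proved uniqueness on a subalgebra of observables. Assuming a wedge reflection and a positive potential, Sanders \cite{san} and G\'erard \cite{ger} constructed, by Wick rotation, a Hadamard state invariant under the one Killing flow concerned. Euclidean vacua on vacuum bubbles have long been used at the level of mode functions \cite{bub}. On the negative side, Schwarzschild-de Sitter space \cite{kw} and the double cover of $dS_2$ \cite{cov} have no invariant Hadamard state. These obstructions rest on the Hadamard condition or, if it is dropped on the double cover, on the mass being small.

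Theorem 1 below extends the de Sitter result to every spatially compact spacetime with Lorentz symmetry. No form of the metric, horizon, reflection or Euclidean section is assumed, and $V$ may change sign. We obtain a necessary and sufficient condition for existence, uniqueness on the whole solution space, and invariance under the full isometry group. Theorem 2 gives an obstruction which depends neither on the mass nor on the Hadamard condition.

\subsection{Hadamard kernels}

\noi Let ${\cal N}^\pm$ be the positive- and negative-frequency halves of the bundle of nonzero null covectors. A covariance is {\em Hadamard} if $WF(W)\subset{\cal N}^+\times{\cal N}^-$. An isometry preserving $V$ maps Hadamard covariances to Hadamard covariances; if it reverses time, $W$ is transposed as well as transported. We use three known facts.

\medskip\noi
(A) Two Hadamard two-point functions differ by a smooth function. The condition holds everywhere if it holds near one Cauchy surface \cite{rad,pdo}.

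\medskip\noi
(B) On a smooth spacelike Cauchy surface there is a classical pseudodifferential operator $b$ of order one, with principal symbol $|\zeta|$, such that a complex distributional solution has its wave-front set in ${\cal N}^+$ if and only if $\psi+ib\phi$ is smooth. Hadamard covariances are bounded on $H^{1/2}\oplus H^{-1/2}$. If $\Lambda$ is real, self-adjoint and strictly positive, and $\Lambda-b$ is smoothing, then the pure covariance
\begin{equation}\mu_\Lambda(\Phi,\Phi')=\tfrac12\langle\phi,\Lambda\phi'\rangle+\tfrac12\langle\psi,\Lambda^{-1}\psi'\rangle\label{mu}\end{equation}
is Hadamard \cite{pdo}.

\medskip\noi
(C) In a globally hyperbolic spacetime, a compact connected spacelike hypersurface without boundary is a Cauchy surface \cite{bily}.

\medskip
We fix a smooth spacelike Cauchy surface $\Sigma$. If an isometry $s$ has finite order and preserves time orientation, then
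\begin{equation}s\Sigma\cap\Sigma\ne\emptyset.\label{meet}\end{equation}
Otherwise the connected set $s\Sigma$ lies in $I^+(\Sigma)$, say, and iteration gives $\Sigma\subset I^+(\Sigma)$.

\section{Spacetimes with Lorentz symmetry}

\noi Let $S=SO_0(1,2)$. Until Section 2.5 we assume:

\medskip\noi
(L) {\sl $S$ acts nontrivially on $M$, preserves $g$ and $V$, and has orbits of dimension at most two.}

\subsection{Orbits}

\noi Identify the Lie algebra of $S$ with Minkowski space $(\R^{1,2},\eta)$, and let $K_A$ be the Killing field of $A$. Following Kowalsky \cite{kow}, we examine the quadratic form $q_x(A)=g_x(K_A,K_A)$. For timelike $A$ the flow is periodic, so by causality $K_A(x)$ is zero or spacelike.

The stabilizer algebra of $x$ cannot have dimension two. It would then contain no timelike $A$, so the tangent line to the orbit would be spacelike, whereas a boost in the stabilizer dilates this line.

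Thus, if $x$ is not fixed, its stabilizer algebra is a line $\R A_0$. On the plane $\R^{1,2}/\R A_0$ the map ${\rm ad}A_0$ is nonzero and traceless, so its invariant quadratic forms are the multiples of $(A\cdot A_0)^2-A^2A_0^2$. Testing with timelike $A$ shows that $q_x$ is a positive multiple. Hence
\begin{equation}q_x(A)=(A\cdot X)^2-A^2X^2\label{q}\end{equation}
for some nonzero $X\in\R A_0$, defined up to sign. At fixed points put $X=0$. The tensor $X\otimes X=q_x-\frac12({\rm tr}\,q_x)\eta$ is smooth on $M$.

The stabilizer of $x$ maps $X$ to $\pm X$. The minus sign requires $X$ spacelike, and such an element reverses the time orientation of the Lorentzian plane $(\R^{1,2}/\R X,q_x)$. This is impossible because $S$ is connected. Stabilizers of nonzero vectors are connected, so $x$ and $X$ have the same stabilizer. Formula (\ref{q}) also holds for the linear action on $\R^{1,2}$. Therefore each nontrivial orbit is isometric to a de Sitter hyperboloid, a half-cone or a hyperbolic plane, and carries exactly two equivariant choices of $X$.

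To fix the sign, take $r>\max_\Sigma|X^0|$. On the open set $O=\{|X^0|>r\}$ require $X^0>0$ in $I^+(\Sigma)$ and $X^0<0$ in $I^-(\Sigma)$. A half-cone or a hyperbolic plane meets $O$ in a connected set. A de Sitter orbit meets $O$ in two components, which contain the two ends of a timelike boost trajectory. This trajectory is inextendible, so it crosses $\Sigma$, and the two components lie on opposite sides. In every case the rule agrees with one equivariant choice. We obtain an equivariant map $X:M\to\R^{1,2}$, smooth away from the fixed points. We have also seen that {\em every de Sitter orbit meets every Cauchy surface}.

Let $v$ be a fixed point. The isotropy representation is faithful. In the irreducible representation of $S$ of dimension $2j+1$ a boost generator has $j$ positive eigenvalues, while an element of $so(1,d-1)$ has at most one. Hence $T_vM=\R^{1,2}\oplus\R^{d-3}$, with trivial action on the second term. In the corresponding normal coordinates $(Z,z)$ we have $X=aZ$ for $Z\neq0$, with $a$ of constant sign. The functions $F^{\mu\nu}=a^2Z^\mu Z^\nu$ are smooth, and $(Z^1)^2F^{00}=(Z^0)^2F^{11}$. So $F^{00}$ is divisible by $(Z^0)^2$, and $a^2$ extends smoothly. By (\ref{q}), $a^2(v)=1$. Thus $X$ is smooth, and $(X,z)$ is a chart at $v$ in which the $K_A$ annihilate $z$.

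\subsection{Form of the metric}

\noi Put $u=X^2$. The set $\{u=0\}$ has empty interior. Otherwise an open set would be filled by cones, and for null $A$ the field $K_A$ would vanish on its hypersurface $\{X\in\R A\}$. There $\nabla K_A$ would be skew of rank at most one, hence zero, and $K_A$ would vanish identically.

Let $M^+$ be the set where $X$ is spacelike or future causal and nonzero. Define $M^-$ likewise with the past. The line $\{X^1=0,\ X^0+X^{(2)}=\pm1\}$, where $X^{(2)}$ is the last component of $X$, meets each of the corresponding orbits of $\R^{1,2}$ once and transversally. Its preimage is a submanifold $B^\pm$ of $M$, which we identify with $M^\pm/S$. If $p$ denotes the projection, $(X,p)$ identifies $M^\pm$ with the manifold of pairs such that $X^2=u(p)$ and $X$ is of the stated type.

The invariant tensor $\Theta=g-X^*\eta$ vanishes on pairs of vectors tangent to an orbit. For any vector $e$, the restriction of $\Theta(e,\cdot)$ to the orbit thus depends only on $dp(e)$, and so is fixed by the stabilizer. Where $u\ne0$ such a covector is zero. By density $\Theta(K_A,\cdot)=0$ everywhere, so that
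\begin{equation}g=X^*\eta+p^*k^\pm\quad\hbox{on }M^\pm\label{form}\end{equation}
for a smooth symmetric tensor $k^\pm$ on $B^\pm$.

On a cone, let $E$ be the tangent vector to the orbit with $dX(E)=X$. Then $g(E,\cdot)=\frac12du$, so $du\ne0$. Take coordinates $(u,z)$ on $B^\pm$, and write $k^\pm=\alpha\,du^2+2\beta_i\,du\,dz^i+\gamma_{ij}dz^idz^j$. In the chart $(X,z)$, the field $E=X^\mu\partial_\mu$ satisfies
$$E=(\tfrac12+2u\alpha)\nabla u+2u\beta_i\nabla z^i .$$
Applying $dz^j$ and then $du$, we find $g(\nabla u,\nabla z^j)=O(u)$ and $g(\nabla u,\nabla u)=4u+O(u^2)$. Therefore
$$D=p_*\nabla u\,/\,g(\nabla u,\nabla u)$$
extends smoothly across $u=0$ in $B^\pm$, with $Du=1$. Also $\gamma$ is positive definite at $u=0$, because the span of the $\partial/\partial z^i$ is orthogonal to the null vector $E$ and does not contain it.

The region $U=\{u>0\}$ is not empty. Indeed $u$ changes sign near each of its zeros, so otherwise $X(\Sigma)$ would be a compact set of timelike vectors. But $S$ acts properly on timelike vectors, and by (\ref{meet}) the unbounded family of half-turns satisfies $sX(\Sigma)\cap X(\Sigma)\ne\emptyset$.

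Set $L=U/S$ and $w=\sqrt u$. On $L$ the tensors $k^\pm$ coincide, and (\ref{form}) becomes
\begin{equation}U=dS_2\times L,\qquad g=w^2g_{dS}+h,\qquad h=dw^2+k^\pm,\label{warp}\end{equation}
with $h$ Riemannian and $g_{dS}$ of unit radius.

\subsection{Cones and vertices}

\noi Since de Sitter orbits meet $\Sigma$, the sets $\{u\ge c\}$, $c>0$, are compact in $L$. Near any zero of $u$ the map $X$ is a submersion, so $du=2X\cdot dX$ vanishes there only if $X=0$. By compactness of $\Sigma$ there is $\epsilon>0$ such that $du\neq0$ for $0<u\le2\epsilon$. Then $Y=\{u=\epsilon\}\subset L$ is a closed manifold, possibly empty. The flow of $D$ identifies $\{0<u<2\epsilon\}\subset L$ with $(0,2\epsilon)\times Y$. Points of $U$ above this collar are labelled $(X,y)$.

Let $Y^\pm$ be the set of $y$ whose trajectory accumulates in $B^\pm$ as $u\to0$. As $D$ is smooth there, $Y^\pm$ is open and these trajectories continue through $u=0$. So the labels $(X,y)$ extend to coordinates around the future cones over $Y^+$ and the past cones over $Y^-$. The vertex of such a cone need not belong to $M$, and we need two remarks. Fix a future null vector $A$ and a unit vector $e\perp A$.

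\medskip\noi
--- {\em We have $Y=Y^+\cup Y^-$.} The orbit labelled $(w^2,y)$ meets $\Sigma$ at some $x_w$. Along a sequence $w\to0$ these points tend to a zero $x$ of $u$. If $x$ lies on a cone, then $y$ belongs to $Y^+$ or $Y^-$. If $x$ is fixed, use the chart $(X,z)$ at $x$. For small fixed $\delta$, the orbit of $x_w$ contains the points $(\pm\delta A+we,z(x_w))$, which converge in $M^\pm$. So $y$ belongs to both sets.

\medskip\noi
--- {\em Over $Y^+\cap Y^-$ the vertices belong to $M$, and $(X,y)$ is a chart there.} For such $y$ consider the null segments $t\mapsto(tA+we,y)$, $|t|\le1$. Their endpoints converge as $w\to0$. By global hyperbolicity their midpoints accumulate at some $v$, and $X(v)=0$. If $(X,z)$ is the chart at $v$, then $(u,z)$ are local coordinates on both $B^\pm$. The collar label is given by smooth maps $y^\pm(u,z)$, which agree for $u\ge0$ and have $\partial y^\pm/\partial z$ invertible. The difference $y^+-y^-$, read in a chart of $Y$, vanishes to infinite order at $u=0$. Hence the map equal to $y^\pm(X^2,z)$ for $\pm X^0\ge0$ is smooth, which proves the claim.

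\medskip
We now supply the missing vertices. Choose a smooth function $\kappa$ on $Y$ with $\{\pm\kappa\ge0\}\subset Y^\pm$. Choose $\chi^\pm\in C_c^\infty(Y^\pm)$ equal to $1$ near $\{\pm\kappa\ge0\}$. For small $c>0$ the tensors
$$\hat k^\pm=\chi^\pm k^\pm+(1-\chi^\pm)k^\mp$$
are defined on $(-c,2\epsilon)\times Y$, and they agree for $u\ge0$. On $\{-c<X^2<2\epsilon\}\times Y$ define $g'$ by (\ref{form}), using $\hat k^\pm$ for $\pm X^0\ge0$. Extend $V$ in the same way. As above, both are smooth. At $X=0$ we have $g'=\eta+\gamma$, which is Lorentzian.

Glue this tube to $U$ along $0<u<2\epsilon$. In the resulting manifold, $\Sigma_0=\{X^0=0\}$ is a compact spacelike hypersurface. It is totally geodesic, by the reflection $X^0\to-X^0$ in $U$ and by continuity. Let $M'$ be a globally hyperbolic neighbourhood of $\Sigma_0$ having it as a Cauchy surface.

Let $\rho\geq0$ be a nonincreasing cutoff, supported in $[0,\epsilon)$ and equal to $1$ near $0$. Deform $\Sigma_0$ inside the tube into
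$$\Sigma_\delta:\quad X^0=\delta\,\kappa(y)\,\rho(|\vec X|^2),\qquad X=(X^0,\vec X).$$
For small $\delta>0$ this is a spacelike hypersurface of $M'$. At its points outside $U$ we have $X=O(\delta)$. Moreover, either $\pm\kappa(y)>0$ and $\pm X^0>0$, or $\kappa(y)=0$ and $X=0$. Near all these points the coordinates $(X,y)$ exist in $M$, and $g'=g$. We thus have a local isometry from a neighbourhood of $\Sigma_\delta$ into $M$. It preserves $X$ and is injective on the dense set $X\ne0$, so it is an embedding.

By (C), each component of $\Sigma_\delta$ is a Cauchy surface of $M$, and so meets every de Sitter orbit. As $\Sigma_\delta$ meets such an orbit in one circle, it is connected. It is then a Cauchy surface of $M'$ too. Passing through $\Sigma_\delta$, we identify $\Sol$ with the smooth data on $\Sigma_0$. This preserves $\sigma$, the action of the $K_A$ and, by (A), the Hadamard property.

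\subsection{The Euclidean section}

\noi Replace $\R^{1,2}$ by Euclidean $\R^3$. That is, glue $S^2\times L$, with metric $w^2g_{S^2}+h$, to the tube $\{|X|^2<2\epsilon\}\times Y$, with metric $|dX|^2+\hat k^+$ and $u=|X|^2$. The result is a smooth, closed, connected Riemannian manifold $\tM$. The group $O(3)$ acts on it by isometries, and $V$ is a smooth invariant function. The equator $\{X^0=0\}$ is $\Sigma_0$, with the same induced metric.

The ground state of $-\Delta+V$ on $\tM$ is simple and positive, hence invariant. Since $\{X=0\}$ has codimension three, functions vanishing near it are dense in $H^1(\tM)$. The lowest eigenvalue is therefore
\begin{equation}\lambda=\inf_{0\neq f\in C_c^\infty(L)}\ \frac{\int_L(|df|^2+Vf^2)\,w^2\,dv_h}{\int_Lf^2\,w^2\,dv_h}.\label{lam}\end{equation}
We have proved:

\medskip\noi
{\bf Proposition 1.} {\sl Under {\rm (L)}, the de Sitter orbits form a nonempty warped product (\ref{warp}), whose Euclidean counterpart completes to a smooth closed manifold $\tM$. The solutions of (\ref{kg}) on all of $M$ are parametrized by the smooth data on the equator of $\tM$.}

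\subsection{Larger simple groups}

\noi Drop (L), and let a connected noncompact simple Lie group $G$, with finite centre and not locally $SL(2,\R)$, act nontrivially by isometries preserving $V$. Dividing by the kernel, we may assume the action faithful.

The conjugacy class of a noncentral element is unbounded, because the elements with bounded class form a proper normal subgroup. Taking this element of finite order, we see from (\ref{meet}) that the action is not proper. For such an action, Theorem 1.8 of Deffaf, Melnick and Zeghib \cite{dmz} states that $G$ is locally $O(1,n)$ or $O(2,n)$, here with $n\ge3$. It also provides an open set of orbits homothetic, up to finite cover, to $dS_n$ or to $O(2,n)/O(1,n)$ respectively. The second case has closed timelike curves and is excluded.

Consider $so(1,3)\subset so(1,n)$, with Killing fields $K_{ab}$. Since $dS_n$ is simply connected, a rotation by $2\pi$ is trivial on that open set, hence on $M$. So $SO_0(1,3)$ acts. The symmetric tensor $\varepsilon^{abcd}K_{ab}\otimes K_{cd}$ vanishes on that open set, as it does in $\R^{1,n}$. Its quadratic form is conserved along geodesics. Any point joined by a short geodesic to the interior of its zero set has an open set of vectors on which this form vanishes. So that interior is closed, and the tensor vanishes on $M$.

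It follows that at each point the annihilator of the stabilizer algebra is a space of decomposable bivectors. Such a space lies in $Z\wedge\R^{1,3}$ or in $\bigwedge^2Z^\perp$, for some vector $Z\ne0$. Accordingly the stabilizer algebra contains $\bigwedge^2Z^\perp$ or $Z\wedge\R^{1,3}$.

In the second case the point is fixed. For non-null $Z$, the space $Z\wedge\R^{1,3}$ generates $so(1,3)$. For null $Z$ it is the solvable part of an Iwasawa decomposition, so the orbit is an $SO(3)$-orbit and is spacelike. The boost in the stabilizer then has no nonzero real eigenvalue on the tangent space of the orbit. Hence both of its root spaces lie in the stabilizer algebra, and they generate $so(1,3)$.

So the stabilizer algebra always contains some $\bigwedge^2Z^\perp$. This meets $so(1,2)=\bigwedge^2e_3^\perp$ nontrivially. We conclude:

\medskip\noi
{\bf Proposition 2.} {\sl If a connected noncompact simple group with finite centre, not locally $SL(2,\R)$, acts nontrivially by isometries preserving $V$, then a subgroup of its image satisfies {\rm (L)}.}

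\section{Quantization under Lorentz symmetry}

\noi We assume (L). From now on $X^i$, $i=1,2$, are the components of $\vec X$. The boost $K_i=X^i\partial_0+X^0\partial_i$ equals $X^i\partial_n$ on $\Sigma_0$. In Gaussian coordinates, Killing's equation gives $K_i=X^i\partial_t+t\nabla X^i+O(t^2)$, with $X^i$ evaluated on $\Sigma_0$. Since $\Sigma_0$ is totally geodesic, (\ref{kg}) yields
\begin{equation}K_i(\phi,\psi)=(X^i\psi,\,-A_i\phi),\qquad A_i\phi=-{\rm div}(X^i\nabla\phi)+X^iV\phi.\label{boost}\end{equation}
On $\tM$, let $\tau$ be the signed distance to $\Sigma_0$. The corresponding rotation is $\widetilde K_i=X^i\partial_\tau-\tau\nabla X^i+O(\tau^2)$. If $(-\Delta+V)F=0$, then on $\Sigma_0$
\begin{equation}\widetilde K_iF=X^i\partial_\tau F,\qquad\partial_\tau(\widetilde K_iF)=A_iF.\label{rot}\end{equation}

\subsection{Construction of the kernel}

\noi Suppose $\lambda>0$. We take the Cauchy data of the kernel from a Euclidean boundary problem, an idea used in \cite{san,ger}.

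Given $\phi$, let $F$ solve $(-\Delta+V)F=0$ in the half $X^0\ge0$ of $\tM$, with boundary value $\phi$. Put $\Lambda\phi=-\partial_\tau F$. This Dirichlet-to-Neumann operator is real and self-adjoint. It is a classical pseudodifferential operator with principal symbol $|\zeta|$ \cite{lu}. It is strictly positive, because even reflection gives
$$\langle\phi,\Lambda\phi\rangle=\int_{X^0\geq0}(|dF|^2+VF^2)\ge\lambda\int_{X^0\geq0} F^2 .$$
The function $\widetilde K_iF$ solves the same equation as $F$. So (\ref{rot}) gives
\begin{equation}A_i=\Lambda X^i\Lambda.\label{key}\end{equation}
By (\ref{mu}), (\ref{boost}) and (\ref{key}),
$$2\mu_\Lambda(\Phi,K_i\Phi)=\langle\Lambda\phi,X^i\psi\rangle-\langle\psi,X^i\Lambda\phi\rangle=0 .$$
The boosts generate $S$, which acts smoothly on $\Sol$. Thus $\mu_\Lambda$ is $S$-invariant.

Identity (\ref{key}) also implies the Hadamard property. For any distribution $\phi$, the solution with data $(\phi,-ib\phi)$ has its wave-front set in ${\cal N}^+$, and so has its image under $K_1$. By (B) and (\ref{boost}), $(bX^1b-A_1)\phi$ is smooth. Hence $bX^1b-\Lambda X^1\Lambda$ is smoothing. If $b-\Lambda$ had a nonzero leading symbol $r_j$, of degree $j\le0$, we would get $2X^1|\zeta|r_j=0$. This is impossible, since $X^1\ne0$ on a dense subset of $\Sigma_0$. So $b-\Lambda$ is smoothing, and $\mu_\Lambda$ is Hadamard by (B).

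\subsection{Uniqueness and the remaining isometries}

\noi Still with $\lambda>0$, let ${\cal H}=H^{1/2}\oplus H^{-1/2}$ be the completion of $\Sol$ for $\mu_\Lambda$. The group $S$ acts orthogonally on ${\cal H}$. Being simple and noncompact, it has no nontrivial finite-dimensional orthogonal representation.

{\em An $S$-invariant symmetric form with smooth kernel is zero.} Indeed, such a form is represented on ${\cal H}$ by a self-adjoint Hilbert-Schmidt operator which commutes with $S$ and has its range in $\Sol$. An eigenspace with nonzero eigenvalue is finite-dimensional, so it consists of smooth invariant solutions. For these, (\ref{boost}) and (\ref{key}) give $X^1\psi=0$ and $\Lambda X^1\Lambda\phi=0$. Hence $\phi=\psi=0$.

By (A), $\mu_\Lambda$ is therefore the only $S$-invariant Hadamard covariance.

Let $G$ now be the Lie group of all isometries preserving $V$, and $G_0$ its identity component. For $K$ in its Lie algebra, let ${\cal L}_KW$ be the Lie derivative of the two-point function of $\mu_\Lambda$, taken in both arguments. It is symmetric, because the commutator is invariant. Its wave-front set thus lies both in ${\cal N}^+\times{\cal N}^-$ and in ${\cal N}^-\times{\cal N}^+$, so it is smooth.

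Consequently $K\mapsto{\cal L}_KW$ is a linear $S$-equivariant map from a finite-dimensional space into the Hilbert-Schmidt operators on ${\cal H}$. On these $S$ acts orthogonally, so the image consists of $S$-invariant forms, which are zero. Hence $\mu_\Lambda$ is $G_0$-invariant.

Finally let $T\in G$ be arbitrary. Since $G_0$ is normal in $G$, the transform of $\mu_\Lambda$ by $T$ is a $G_0$-invariant Hadamard covariance. By uniqueness it equals $\mu_\Lambda$.

\subsection{Necessity of the spectral condition}

\noi Suppose that $\lambda\le0$ and that $\mu$ is an $S$-invariant Hadamard covariance.

First let $\lambda=0$, and let $f>0$ be the ground state on $\tM$. As $\widetilde K_if=0$, formula (\ref{rot}) gives $A_if=0$. So the solution $\Phi_0=(f,0)$ is invariant. It is then $\mu$-orthogonal to all $K_i(0,\psi)=(X^i\psi,0)$. Sums of the functions $X^i\psi$ include every smooth function vanishing near $\{\vec X=0\}$. That set has codimension two in $\Sigma_0$, so these functions are dense in $H^{1/2}$. By the boundedness in (B), $\mu(\Phi_0,\Phi_0)=0$. This contradicts (\ref{unc}).

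Now let $\lambda<0$. We turn the negative mode into a growing spherical function; a related correspondence for bubble perturbations is discussed in \cite{ts}. By Hardy's inequality in $\R^3$, the form
$$\int_{\tM}\big(|df|^2+Vf^2+c\,w^{-2}f^2\big)$$
is closed on $H^1(\tM)$ for every $c\ge0$. Its lowest eigenvalue on invariant functions is attained and is continuous in $c$. It equals $\lambda$ at $c=0$, and tends to $+\infty$ with $c$ because $w$ is bounded. So it vanishes for some $c>0$. There is then an invariant $f\neq0$ in $H^1(\tM)$ such that
\begin{equation}\int_L(df\cdot d\chi+Vf\chi)\,w^2dv_h=-c\int_Lf\chi\,dv_h\label{weak}\end{equation}
for all invariant $\chi\in H^1(\tM)$.

The trace of $f$ on $\Sigma_0$ is a nonzero element of $H^{1/2}$. Put $\ell(\Phi)=\int_{\Sigma_0}f\psi$. Approximating $(f,0)$ by smooth data and using (\ref{unc}) and (B), we obtain
\begin{equation}|\ell(\Phi)|\le C\,\mu(\Phi,\Phi)^{1/2}.\label{bound}\end{equation}

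Let $\Phi$ be rotation invariant. We have $\sum_i(X^i)^2=w^2$ on $\Sigma_0$, and the volume element is $w\,d\theta\,dv_h$. Hence, with the Lipschitz function $\chi=w\psi$,
\begin{align*}\ell\big((K_1^2+K_2^2)\Phi\big)&=-\sum_i\int_{\Sigma_0}f\,A_i(X^i\psi)\\ &=-2\pi\int_L(df\cdot d\chi+Vf\chi)\,w^2dv_h=c\,\ell(\Phi).\end{align*}
The integration by parts holds for smooth invariant $f$ and extends to $H^1(\tM)$ by continuity. The last step is (\ref{weak}).

Let ${\cal C}=K_1^2+K_2^2-K_0^2$ be the Casimir operator, where $K_0$ generates the rotations. Averaging over rotations gives $\ell\circ{\cal C}=c\,\ell$ on all of $\Sol$. Choose $\Phi$ rotation invariant with $\ell(\Phi)=1$. Then $F(s)=\ell(s\Phi)$ is a smooth radial function on the hyperbolic plane $S/SO(2)$, and $\Delta F=cF$. In terms of the radius,
$$(\sinh r\,F')'=c\sinh r\,F,\qquad F(0)=1 .$$
It follows that $F\ge1$ and $F'\ge c\tanh(r/2)$, so $F$ is unbounded. But (\ref{bound}) and the invariance of $\mu$ make $F$ bounded. This contradiction completes the proof of our main result.

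\medskip\noi
{\bf Theorem 1.} {\sl Let $(M,g)$ be globally hyperbolic with compact Cauchy surfaces, and assume {\rm (L)}. By Proposition 2, this holds whenever a connected noncompact simple group with finite centre, not locally $SL(2,\R)$, acts nontrivially by isometries preserving $V$. Define $\lambda$ by (\ref{lam}).

If $\lambda\le0$, there is no $S$-invariant Hadamard covariance.

If $\lambda>0$, there is exactly one. It is pure, so it defines a positive-frequency kernel, and it is invariant under every isometry preserving $V$, whether connected with the identity or not.

For minimal coupling $\lambda=m^2$, so the kernel exists precisely when $m>0$.}

\medskip
The theorem applies to de Sitter space warped over any closed Riemannian manifold, and to closed vacuum bubbles with any smooth wall profile.

\subsection{Generalized FRW spacetimes}

\noi For completeness we settle the cases excluded in \cite{dv}; this only combines known ingredients (see \cite{sanch} for the Killing fields). Let $g=-dt^2+a(t)^2\gamma$, with $d\ge3$, compact connected sections and $V=m^2\geq0$. Put $H=\dot a/a$. A Killing field $N\partial_t+Z$ satisfies
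$$\partial_tN=0,\qquad a^2\partial_tZ=\nabla^\gamma N,\qquad{\cal L}_Z\gamma=-2HN\gamma .$$
Hence ${\rm Hess}_\gamma N=-a^2\dot H\,N\gamma$.

If $N$ is a nonzero constant, integrating ${\rm div}Z$ gives $H=0$. If $N$ is not constant, $a^2\dot H$ is a positive constant $C$, and the sections are round spheres of curvature $C$ by Obata's theorem \cite{ob}. Then $H^2+C/a^2$ is constant, and $g$ is a de Sitter metric. In both cases a field with $N\neq0$ can be complete only if $t$ ranges over $\R$.

Outside these two spacetimes the connected isometry group acts within the sections, and the result of \cite{dv} applies to every mode-wise kernel. A Hadamard one is obtained by deforming $a$ and $m$ into positive constants in the past and propagating the ground state \cite{fnw}.

For the static product, the ground state is an invariant Hadamard kernel when $m>0$. When $m=0$, time translations map the solution $t$ to $t+{\rm const}$, so invariance forces $\mu(1,1)=0$, against (\ref{unc}). De Sitter space falls under Theorem 1. Therefore:

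\medskip\noi
{\sl For $m>0$, every generalized FRW spacetime with compact sections has a Hadamard kernel invariant under its connected isometry group. For $m=0$, the only exceptions are the complete static products and de Sitter space.}

\section{A spacetime with no invariant kernel}

\noi Let $K$ be a boost field of unit $dS_2$, normalized so that $K=\partial_t$ in a static patch where
$$g_{dS}=\nu\,(-dt^2+dx^2),\qquad\nu=1/\cosh^2x .$$
Let $K^\flat$ be the associated one-form. On $dS_2\times T^2$, with angles $\theta,z$, take the analytic metric
\begin{equation}g=g_{dS}+(d\theta+2K^\flat)^2+dz^2.\label{ex}\end{equation}
Inextendible causal curves project to inextendible causal curves of $dS_2$. So this spacetime is globally hyperbolic, with Cauchy surface $T^3$. The flow $T_t$ of $K$, at fixed $\theta,z$, is isometric. Let $V$ be any smooth real function invariant under $K$, $\partial_\theta$ and $\partial_z$.

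The patch contains an ergoregion. The mechanism we use is that of \cite{erg}, and we must show that it operates for every $V$.

\subsection{A growing mode}

\noi In the patch, $V$ is a bounded function of $x$. For $\Phi=e^{ij\theta}f(t,x)$, equation (\ref{kg}) reads
\begin{equation}(\partial_t+2ij\nu)^2f-\partial_x^2f+(j^2+V)\nu f=0.\label{red}\end{equation}
For $f=e^{-i\omega t}y(x)$ this is the case $\vartheta=1$ of
\begin{equation}-y''+(Q+\vartheta\omega P)y=\omega^2y,\qquad Q=j^2(\nu-4\nu^2)+V\nu,\quad P=4j\nu.\label{ode}\end{equation}
Since $\int Q=-\frac{10}3j^2+O(1)$, we can fix an integer $j$ with $\int Q<0$. Then $-d^2/dx^2+Q$ has a negative eigenvalue.

Let $0\le\vartheta\le1$. As $P$ and $Q$ are $O(e^{-2|x|})$, the usual Volterra equations define solutions $y_\pm\sim e^{\pm i\omega x}$ at $\pm\infty$. They are holomorphic for ${\rm Im}\,\omega>-1$ and jointly continuous in $(\omega,\vartheta)$. Write $[y_1,y_2]=y_1y_2'-y_1'y_2$ and $F_\vartheta(\omega)=[y_-,y_+]$. At a zero of $F_\vartheta$ we have $y_+=c\,y_-$ with $c\ne0$. Three observations control these zeros.

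\medskip\noi
--- There is none with $\omega$ real and nonzero. The constant ${\rm Im}(\bar y_+y_+')$ would equal both $\omega$ and $-|c|^2\omega$.

\medskip\noi
--- Those with ${\rm Im}\,\omega>0$ are uniformly bounded. Normalize $y=y_+$ in $L^2$. Then $\omega$ is a nonreal root of the real quadratic
$$\omega^2-\vartheta\omega\int P|y|^2-\int(|y'|^2+Q|y|^2)=0,$$
so $|\omega|^2=-\int(|y'|^2+Q|y|^2)\le\sup|Q|$.

\medskip\noi
--- The value $F_\vartheta(0)$ does not depend on $\vartheta$, and if it vanishes the zero is simple. Indeed, at $\omega=0$ the $y_\pm$ and $c$ are real. With a dot for $\partial_\omega$, equation (\ref{ode}) gives $[y_\pm,\dot y_\pm]'=\vartheta Py_\pm^2$, while $[y_\pm,\dot y_\pm]\to\pm i$ at $\pm\infty$. Hence
$$\dot F_\vartheta(0)=c^{-1}[y_+,\dot y_+]-c\,[y_-,\dot y_-]=i(c+c^{-1})-\vartheta\int Py_+y_-\ne0 .$$

Apply the argument principle on a large upper half-disc, to $F_\vartheta$ or, if $F_\vartheta(0)=0$, to $F_\vartheta/\omega$. The number of zeros with ${\rm Im}\,\omega>0$ is independent of $\vartheta$. At $\vartheta=0$ the negative eigenvalue provides one. So $F_1$ has a zero $\omega_0$ with ${\rm Im}\,\omega_0>0$.

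\subsection{Growth of the commutator}

\noi This mode need not extend smoothly across the horizons, so we pass to smooth solutions. For $h\in C_c^\infty(\R)$, let $\Psi_\pm$ be the global solutions whose data at $t=0$ are supported in the patch and given by $\Psi_\pm=0$, $\partial_t\Psi_\pm=e^{\pm ij\theta}h$. Write $\Psi_+=e^{ij\theta}f$ in the patch. Up to a nonzero constant, $\sigma(\Psi_-,T_t^*\Psi_+)$ is
$$\Gamma(t)=\int h(x)f(t,x)\,dx .$$
By the energy estimate for (\ref{red}), $f$ grows at most exponentially in $H^1$. For large ${\rm Im}\,\omega$, the transform $\int_0^\infty e^{i\omega t}f\,dt$ is thus the square-integrable solution of $-y''+(Q+\omega P-\omega^2)y=h$. Therefore
$$F_1(\omega)\int_0^\infty e^{i\omega t}\Gamma(t)\,dt=-\iint h(x)\,y_-(\min(x,x'))\,y_+(\max(x,x'))\,h(x')\,dx\,dx' .$$
If $\Gamma$ were bounded, this identity would extend to the whole upper half-plane. At $\omega_0$ the left side would vanish. The right side is there $-c^{-1}(\int hy_+)^2$, which is nonzero for a suitable $h$. So $\Gamma$ is unbounded.

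Taking real and imaginary parts, we get $\Phi,\Phi'\in\Sol$ and times $t_n$ with $|\sigma(\Phi,T_{t_n}^*\Phi')|\to\infty$. By (\ref{unc}), no covariance is invariant.

More generally, suppose that a regular state of the Weyl algebra is invariant, and let $\Omega$ be its cyclic vector. Choose $\epsilon_n\to0$ with $\epsilon_n^2|\sigma(\Phi,T_{t_n}^*\Phi')|=\pi$. The Weyl unitaries $U_n,U'_n$ of $\epsilon_n\Phi$ and $\epsilon_nT_{t_n}^*\Phi'$ then anticommute. By regularity and invariance their expectation values tend to $1$, so $U_n\Omega\to\Omega$ and $U_n'\Omega\to\Omega$. Thus $U_nU_n'\Omega$ and its opposite $U_n'U_n\Omega$ both tend to $\Omega$, which is absurd. We have shown:

\medskip\noi
{\bf Theorem 2.} {\sl On the analytic, globally hyperbolic, spatially compact spacetime (\ref{ex}), for every mass and every curvature coupling, no positive-frequency kernel is invariant under the isometries $T_t$. In fact no regular state of the field, Hadamard or not, is invariant under them.}

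\section{Conclusion}

\noi The invariance principle of \cite{dv} cannot be imposed on all spatially compact spacetimes. By Theorem 2, it is not restored by increasing the mass, by admitting mixed states, or by giving up the Hadamard condition.

Under Lorentz symmetry, on the contrary, the problem is decided by the sign of one eigenvalue. When that sign is positive, invariance under a three-dimensional group and the Hadamard condition remove the whole Bogoliubov ambiguity. The remaining isometries, discrete ones included, are then respected automatically.

We have not obtained a criterion for every noncompact group. Two cases remain: isometry groups with no noncompact simple subgroup, and actions of $sl(2,\R)$ which fail (L). The double cover of $dS_2$ \cite{cov} shows that (L) cannot be weakened to the same hypothesis on the Lie algebra alone.

\end{document}
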